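\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\PS}{\mathrm{PSPACE}}
\newcommand{\ES}{\mathrm{EXPSPACE}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RD}{\mathit{RD}}
\newcommand{\FT}{\mathit{FT}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{The Cyclic-Routing UAV Problem is Strongly $\PS$-Complete
with Unit Flight Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
A UAV has to patrol finitely many targets, never staying away from one
for longer than that target's \emph{relative deadline}. Can it keep this
up forever? Ho and Ouaknine showed that this question is $\PS$-complete,
using an elaborate matrix of flight times. When all flight times are $1$
it is known as \emph{pinwheel scheduling}. Fotakis et al.\ recently proved
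this case $\PS$-complete for deadlines written in binary, and left the
unary case open.

We show that the problem is $\PS$-complete with unit flight times and
unary deadlines, and that it becomes $\ES$-complete when equal deadlines
are listed with binary multiplicities. Strong $\PS$-hardness also holds
for targets in the Euclidean plane, in every interval of densities
between $0.88$ and $1$, and for pinwheel covering.
\end{abstract}

\section{Introduction}

Surveillance missions for unmanned aerial vehicles (UAVs) are often
open-ended: each target has to be inspected again and again, and none may
be neglected for too long. The \emph{Cyclic-Routing UAV Problem}
(\textsc{cr-uav}) asks whether such a mission can be flown, given the
relative deadlines of the targets and the flight times between them. Ho
and Ouaknine~\cite{HO} proved it $\PS$-complete, even for one UAV and
numbers in unary. Their reduction encodes a formula in the flight times.
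They asked what happens for targets in the plane, and for related
problems such as generalised pinwheel scheduling.

In this work all flight times are equal, so an instance is just a list of
deadlines. This is the \emph{pinwheel scheduling} problem of Holte et
al.~\cite{Holte}, who placed it in $\PS$ in 1989. Kleinberg and
Mishra~\cite{KM} proved it $\NP$-hard, and Kobayashi, Lin and
Swernofsky~\cite{KLS} proved it strongly $\NP$-hard. Most recently,
Fotakis et al.~\cite{Fotakis} proved it $\PS$-complete for binary
deadlines. Their reduction produces exponentially large deadlines, and
they list the unary case as open. The theorems of~\cite{HO}
and~\cite{Fotakis} are thus incomparable: the first needs complicated
flight times, and the second needs large numbers.

Our main result, Theorem~\ref{thm:main}, is that neither is needed: the
problem is $\PS$-complete with unit flight times and unary deadlines. The
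same reduction shows that the version with binary multiplicities,
previously known to be $\PS$-hard~\cite{Fotakis}, is $\ES$-complete. We
also settle the planar case raised in~\cite{HO}, extend hardness from
densities near $1$~\cite{Fotakis} down to $0.88$, and treat the covering
problem, to which the proof in~\cite{Fotakis} was not known to transfer.

Like~\cite{HO} and~\cite{Fotakis}, we reduce from \textsc{periodic
sat}~\cite{Orlin}. We pass through the \emph{Daily Scheduling} model
of~\cite{Fotakis}. Several of our devices also appear there: deadlines of
the form $Tb+\delta$, a private prime for each hour of the day, and jobs
of ascent bound one that force two hours to be adjacent. Marker primes
also drive the reduction in~\cite{KLS}. Three ingredients are new. First,
we show that days of \emph{polynomial} length can be enforced whenever the
jobs that may change their hour are rare (Proposition~\ref{prop:days});
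this replaces the dyadic clock of~\cite{Fotakis}. Second, we evaluate the
formula on a calendar with only two kinds of day, using long periods as
memory; this is what yields $\ES$-hardness. Third, a single counting
argument enforces this calendar while keeping the moving jobs rare.

\section{Preliminaries}

\subsection{Scenario}\label{sec:scenario}

We use the single-UAV formulation of~\cite{HO}. An instance
$\langle V,\RD,\FT\rangle$ consists of a set $V$ of at least two targets,
a positive integer \emph{\textbf{relative deadline}} $\RD(v)$ for each
target, and an integer-valued metric $\FT$ of \emph{\textbf{flight
times}}. A \emph{\textbf{solution}} is an infinite path that visits every
target infinitely often, with total flight time at most $\RD(v)$ between
consecutive visits to $v$. The existence of a solution is decidable in
$\PS$~\cite[Sect.~2.2]{HO}. The vector of times since the last visit to
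each target takes finitely many values along a solution, so a solvable
instance has a periodic solution.

In a \emph{\textbf{unit instance}} all flight times between distinct
targets are $1$. We then regard a solution as a periodic map from $\Z$,
whose elements we call \emph{slots}, to $V$, such that any $\RD(v)$
consecutive slots contain a visit to $v$. (Immediate repetitions of a
target can be merged, so we need not forbid them.) The \emph{density} of
the instance is $\sum_v 1/\RD(v)$. In the \emph{unary encoding} we list
one deadline per target, in unary. In the \emph{compact encoding} we list
each distinct deadline with its multiplicity, both in binary. Expanding
the list shows that the compact problem is in $\ES$.

\subsection{Daily Scheduling}

Write $[w]=\{1,\dots,w\}$.

\begin{definition}[Daily Scheduling~\cite{Fotakis}]
An instance consists of a width $w$ and finitely many jobs $i$, each with
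an integer period $b_i\ge1$ and an integer ascent bound $\delta_i\ge0$.
Days are indexed by $\Z$, and each day has the hours $[w]$. A
\emph{schedule} makes job $i$ \emph{due} on one residue class of days
modulo $b_i$, and gives it an hour on each such day. Jobs due on the same
day must get different hours, and the hour of job $i$ may rise by at most
$\delta_i$ from one due day to the next. We require schedules to be
periodic.
\end{definition}

A job with $\delta_i=0$ is \emph{rigid}; by periodicity it never changes
its hour. An instance is \emph{saturated} if $\sum_i1/b_i=w$, in which
case a schedule uses every hour of every day. Schedules remain schedules
when the days are shifted. They also remain schedules under the
\emph{reflection} that sends hour $y$ of day $t$ to hour $w+1-y$ of day
$-t$.

\subsection{The \textsc{periodic sat} Problem}

A \emph{term} is a pair $(\ell,g)$, where $\ell$ is a literal and the
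integer $g\ge0$ is its \emph{lag}. A \emph{clause} is a non-empty set of
terms.

\begin{definition}[The \textsc{periodic sat} Problem]
Given a finite set $\varphi$ of clauses, is there a periodic sequence
$(\nu_j)_{j\in\Z}$ of truth assignments such that, for every $j$, every
clause has a term $(\ell,g)$ with $\ell$ true under $\nu_{j-g}$?
\end{definition}

With lags in $\{0,1\}$ this problem is $\PS$-complete~\cite{Orlin}. (Orlin
asks for a one-sided infinite sequence; this is equivalent, since some
assignment must repeat.) With lags written in binary it is $\ES$-hard.
Results of the latter kind are due to Marathe et al.~\cite{Marathe}, and
Appendix~\ref{app:wide} proves the form we need.

We may assume that each clause has at most three terms, that their
literals are distinct, and that \emph{at most one of them has positive
lag}. Indeed, replace each term $(\ell,g)$ with $g>0$ by $(z,0)$ for a new
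variable $z$, add the clauses $\{(\neg z,0),(\ell,g)\}$ and
$\{(z,0),(\neg\ell,g)\}$, and split long clauses in the usual way.

\section{$\PS$-Hardness}

Let $\varphi$ have $m$ variables and $h\ge1$ clauses. We construct a Daily
Scheduling instance $D$, and from it a unit instance $G$ that has a
solution iff $\varphi$ is satisfiable.

The formula is evaluated on the days divisible by a large odd number $q$.
On these days \emph{couriers} carry truth values between sets of hours
called \emph{docks}. They are confined to the docks by \emph{walls}, and
made to travel by \emph{shutters}, which close the early docks on odd days
and the late docks on even days. The remaining days are taken up by
\emph{chains}, which force the shutters and walls into the intended hours.

\subsection{The Construction}

\subsubsection{Docks}
Let $A=8h+4$. Give the literals distinct \emph{addresses} $\beta$ in
$[2m]$, and give the variables and clauses distinct addresses among the
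first $m+h$ positive multiples of $2m+1$. Let $d_\ell\le h$ be the number
of occurrences of the literal $\ell$, and give these occurrences the
\emph{ranks} $1,\dots,d_\ell$. There is one dock for each address, and
each of its hours has a \emph{level}:
\begin{itemize}
\item The dock of a literal $\ell$ has the hours $A\beta(\ell)+4e$, of
level $e$, for $0\le e\le d_\ell$.
\item The dock of a variable $x$ has the hours $A\beta(x)+4e+1$, of level
$e$, for $e\in\{0,h\}$.
\item The dock of a clause $C$ has the last $|C|$ of the hours
$A\beta(C)-1$, $A\beta(C)+1$, $A\beta(C)+5$. The last of these has level
$1$, and the other two have level $0$.
\end{itemize}
Let $H_0$ be the union of the literal docks and $H_1$ the union of the
other docks, and put $H=H_0\cup H_1$. The hours of $H_0$ are even, those
of $H_1$ are odd and later, and no two hours of $H$ are adjacent. Both
sets have size $n=2m+\sum_C|C|$. The width of $D$ is $w=\max H_1$, and we
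set $q=2w^3+1$.

\subsubsection{Links and Couriers}
A \emph{link} leads from a literal dock to another dock, and has a lag $g$
and a \emph{margin} $\sigma$:
\begin{itemize}
\item Each literal $\ell$ has a \emph{control link} to the dock of its
variable, with $g=0$ and $\sigma=h-d_\ell$.
\item Each term $(\ell,g)$ of rank $r$ in a clause $C$ has a link from the
dock of $\ell$ to the dock of $C$, with lag $g$ and $\sigma=1-r$.
\end{itemize}
Every dock has as many hours as links, and there are $n$ links in all. The
\emph{span} from a literal dock to a dock in $H_1$ is the difference of
their addresses. It determines both docks, as one sees by reducing modulo
$2m+1$.

For a link of span $a$, we put into $D$ exactly $2g+1$ \emph{couriers},
each of period $q(2g+1)$ and ascent bound $Aa+4\sigma+1$. This bound lies
in $[w]$. Such a courier can always move from $H_1$ to $H_0$, and its
moves from $H_0$ to $H_1$ obey two rules:
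\begin{enumerate}[(L1)]
\item It can move along its own link from level $e$ to level $e'$ iff
$e'\le e+\sigma$.
\item It cannot move between two docks whose span exceeds $a$.
\end{enumerate}
Rule (L1) is read off from the hours above. For (L2), such a move would
rise by at least $A(a+1)-4h-1=Aa+4h+3$, whereas $\sigma\le h$.

\subsubsection{Shutters and Walls}
We add $2n$ rigid jobs of period $2$, the \emph{shutters}, and $w-2n$
rigid jobs of period $q$, the \emph{walls}.

\subsubsection{Chains}
For $c\in[q-1]$ and $y\in[w]$, choose distinct primes $p_{c,y}>q$, as
small as possible, none of which divides $2g+1$ for a lag $g$ of
$\varphi$. Writing $p=p_{c,y}$, we add a \emph{block} $B_{c,y}$ of rigid
jobs:
\begin{itemize}
\item If $y\in H$, it consists of $p-1$ jobs of period $2qp$.
\item If $y\notin H$, it consists of one job of period $qp$ and $2p-3$
jobs of period $2qp$.
\end{itemize}
The blocks $B_{c,1},\dots,B_{c,w}$ form \emph{chain} $c$. For $y<w$ we
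also add a \emph{tester} $f_{c,y}$ of period $3q\,p_{c,y}\,p_{c,y+1}$ and
ascent bound $1$.

\subsubsection{Padding}
The jobs other than the couriers admit the following \emph{standard
timetable}, whether or not $\varphi$ is satisfiable.
\begin{itemize}
\item The shutters occupy $H_0$ on odd days and $H_1$ on even days.
\item The walls occupy $[w]\setminus H$ on the days $t\equiv0\pmod q$.
\item The block $B_{c,y}$ occupies hour $y$ on all days $t\equiv c\pmod q$
on which no shutter does, except when both $t\equiv y\pmod2$ and
$p_{c,y}\mid t$. (For $y\notin H$, let the job of period $qp_{c,y}$ take
the residue $1$ modulo $p_{c,y}$.)
\item The tester $f_{c,y}$ is due when $t\equiv c+q\,(y\bmod2)\pmod{3q}$
and $p_{c,y}\,p_{c,y+1}\mid t$. It takes whichever of the hours $y$, $y+1$
has the parity of $t$.
\end{itemize}
The hour taken by a tester is left free by the shutters and blocks, and
neighbouring testers are never due together. So there are no collisions.

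The days $t\equiv c\pmod q$ on which hour $y$ is still unused form a union
of classes modulo $6q\prod_{y'}p_{c,y'}$, where $y'$ ranges over
$\{y-1,y,y+1\}\cap[w]$. For each such class we add a rigid \emph{padding}
job with that modulus as its period, and let it fill the class in the
standard timetable. This completes $D$.

Call day $q\tau$ \emph{round} $\tau$; it has the parity of $\tau$. The
standard timetable leaves free exactly $H_0$ in even rounds and $H_1$ in
odd rounds. This is $n/q$ hours per day on average, which equals the sum
of $1/b_i$ over the couriers. Hence $D$ is saturated. Moreover, only
couriers and testers have $\delta_i>0$, so
\begin{equation}\label{eq:rare}
\theta:=w\sum_i\frac{\delta_i}{b_i}
\le w\Big(\frac{wn}{q}+\frac{qw}{3q^3}\Big)<1\,.
\end{equation}

\subsubsection{The Targets}
Let $T=w(w+1)$. The unit instance $G$ has $T-w$ \emph{frame targets} of
relative deadline $T$, and one target of relative deadline $Tb_i+\delta_i$
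for each job $i$ of $D$.

\begin{proposition}\label{prop:iff}
$\varphi$ is satisfiable iff $G$ has a solution.
\end{proposition}

\subsection{The Proof of Proposition~\ref{prop:iff}}

Suppose first that $(\nu_j)$ satisfies $\varphi$. We add the couriers to
the standard timetable, letting exactly one courier of each link be due in
each round. It sits in the literal dock of its link in even rounds, and in
the other dock in odd rounds. The levels are chosen as follows.
\begin{itemize}
\item In round $2j$, if $\ell$ is true under $\nu_j$, its control courier
takes level $0$ and its courier of rank $r$ takes level $r$. If $\ell$ is
false, they take levels $d_\ell$ and $r-1$ respectively.
\item In round $2j+1$, level $h$ of a variable dock goes to the control
courier of the literal that is false under $\nu_j$. Level $1$ of a clause
dock goes to the courier of the first term $(\ell,g)$ with $\ell$ true
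under $\nu_{j-g}$; this courier was last due in round $2(j-g)$. All other
couriers take hours of level $0$.
\end{itemize}
Every move is allowed by (L1), so this is a schedule of $D$. Now let hour
$y$ of day $t$ be the slot $Tt+y$, and give each of the other $T-w$
residues modulo $T$ to one frame target. Consecutive visits to target $i$
are at most $Tb_i+\delta_i$ slots apart, so $G$ has a solution.

For the converse, we first recover the days. The danger is that the frame
drifts and lets some targets be visited less often than intended. We show
that any drift loses more slots than it saves.

\begin{proposition}\label{prop:days}
If $G$ has a solution, then $D$ has a schedule.
\end{proposition}
\begin{proof}
Take a solution of period $NT$, with $N$ an integer. Let $S$ be the set of
slots not given to frame targets, and let $\kappa(s)=|S\cap(s-T,s]|$. Any
$T$ consecutive slots contain every frame target, so $\kappa(s)\le w$. Let
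$S$ have $Nw-\Delta$ elements per period. The sum of $w-\kappa(s)$ over a
period is $T\Delta$. Hence $\Delta\ge0$, and at most $T\Delta$ slots per
period have $\kappa(s)\ne w$.

Fix a job $i$. Let $\dots<s_0<s_1<\cdots$ be the visits to its target, of
which there are $n_i$ per period. Put $\xi_j=s_j-jTb_i$, so that
$\xi_{j+1}\le\xi_j+\delta_i$. Call the step from $j$ to $j+1$
\emph{regular} if $\kappa=w$ throughout $(s_j,s_{j+1}]$. We claim that
\begin{equation}\label{eq:run}
\xi_{j'}-\xi_j\le(w-1)\delta_i
\quad\text{if all steps from $j$ to $j'>j$ are regular.}
\end{equation}
Indeed, for $s_j+1<s\le s_{j'}$ we have $\kappa(s)=\kappa(s-1)$, so
$s\in S$ iff $s-T\in S$. Thus each of $s_j,\dots,s_{j'}$ is congruent
modulo $T$ to one of the $w$ elements of $S\cap(s_j+1-T,\,s_j+1]$, and
$\xi_j,\dots,\xi_{j'}$ lie in at most $w$ classes modulo $T$. If
(\ref{eq:run}) failed, their running maximum would rise at least $w$
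times, by at most $\delta_i$ each time. Its first $w+1$ values would then
lie in an interval of length $w\delta_i<T$, and so in $w+1$ different
classes. This proves the claim.

In $k$ periods there are at most $kT\Delta$ irregular steps, and so at
most $kT\Delta+1$ maximal runs of regular steps. By (\ref{eq:run}), $\xi$
rises by at most $(kT\Delta+1)w\delta_i$ in that time. The actual rise is
$kT(N-n_ib_i)$. Letting $k\to\infty$ gives
\begin{equation}\label{eq:count}
n_i\ge\frac{N}{b_i}-\Delta\,\frac{w\delta_i}{b_i}\,.
\end{equation}
Summing over $i$ and using saturation, we get
$Nw-\Delta\ge Nw-\theta\Delta$. By (\ref{eq:rare}), $\Delta=0$, and then
(\ref{eq:count}) forces $n_i=N/b_i$ for every $i$.

Now $\kappa$ is constantly $w$, so $S$ is a union of $w$ classes modulo
$T$. Some two consecutive elements of $S$ are at least $T/w=w+1$ apart.
After a shift we therefore have
\[
S=\{Tt+z_y : t\in\Z,\ y\in[w]\},\qquad 0=z_1<\dots<z_w\le T-w-1\,.
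\]
Regard $Tt+z_y$ as hour $y$ of day $t$. After a visit to target $i$ on day
$t$, the next visit comes no later than slot
$Tt+z_w+Tb_i+\delta_i<T(t+b_i+1)$, that is, at most $b_i$ days later.
Since $n_i=N/b_i$, it always comes exactly $b_i$ days later. If the hour
rises from $y$ to $y'$, then $y'-y\le z_{y'}-z_y\le\delta_i$.
\end{proof}

From now on, fix a schedule of $D$. A \emph{sector} is a class of days
modulo $q$, and a \emph{cell} is a class modulo $2q$. Each sector thus
consists of an even cell and an odd cell. The \emph{core} is the set of
all shutters, walls and couriers, and a \emph{group} is either the core or
a block. Let $\mu(\Gamma,\gamma)$ be the largest number of jobs of the
group $\Gamma$ that are due on one day of the cell $\gamma$.

Within a cell, the jobs of $B_{c,y}$ due on day $t$ depend only on $t$
modulo $p_{c,y}$. These primes are distinct, and they divide neither $2q$
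nor the period of any job of the core. By the Chinese remainder theorem,
the groups are therefore \emph{independent}: if we choose a day of
$\gamma$ for each group, there is a single day of $\gamma$ on which every
group has the same jobs due as on its chosen day.

\begin{proposition}\label{prop:load}
The following hold.
\begin{enumerate}[(i)]
\item For every cell $\gamma$, we have $\sum_\Gamma\mu(\Gamma,\gamma)=w$.
\item The jobs of $B_{c,y}$ are due in just one cell if $y\in H$, and in
just the two cells of one sector if $y\notin H$. On each day of these
cells exactly one of them is due, except on one class modulo $2qp_{c,y}$,
the \emph{gap} of the block, where none is due.
\item The number of jobs of all groups due on a day is $w$ minus the
number of gaps containing that day.
\end{enumerate}
\end{proposition}
\begin{proof}
By independence, $\sum_\Gamma\mu(\Gamma,\gamma)\le w$ for each cell, so the
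sum over all groups and cells is at most $2qw$. We bound it from below. On
average the core has $n+(w-2n)/q+n/q$ jobs due per day, so it contributes
at least $2qn+2(w-n)$. A block with $y\in H$ contributes at least $1$. Any
other block has a job of odd period, and so contributes at least $2$. Each
of the $q-1$ chains thus contributes at least $2n+2(w-2n)=2(w-n)$. These
bounds add up to $2qw$, so all of them are equalities.

This gives (i). It also shows that the number of due jobs of the core is
constant on each cell, that each block is due only in the cells stated,
and that no two jobs of a block are due together. With $p=p_{c,y}$, the
block $B_{c,y}$ therefore covers $p-1$ of the $p$ classes modulo $2qp$ in
its cell, or $2p-1$ of the $2p$ classes in its sector. Now (ii) and (iii)
follow.
\end{proof}

All days of a gap have the same parity, which we call the parity of the
gap.

\begin{proposition}\label{prop:tester}
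Each tester $f_{c,y}$ has three consecutive due days that lie alternately
in the gaps of $B_{c,y}$ and $B_{c,y+1}$ (starting with either), and in no
other gap. These two gaps lie in the same sector and have opposite
parities.
\end{proposition}
\begin{proof}
Let $b$ be the period of the tester. The prime of any other block exceeds
$3$ and does not divide $b$. So there is a due day $t$ such that $t$,
$t+b$ and $t+2b$ avoid the gaps of all other blocks. The tester needs an
hour on each of these days. By Proposition~\ref{prop:load}(iii), each of
them lies in the gap of $B_{c,y}$ or of $B_{c,y+1}$. As $b$ is an odd
multiple of $q$, the three days lie in one sector and alternate in parity.
The claims follow.
\end{proof}

Each chain therefore lies in one sector. It contributes $2(w-n)$ to the
sum of $\mu$ over the two cells of that sector, and the shutters
contribute $2n$. By Proposition~\ref{prop:load}(i), no wall, courier or
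other chain is due there. So the chains take $q-1$ different sectors, and
all walls and couriers are due in the remaining one. We shift the schedule
so that this sector consists of the rounds.

\begin{proposition}\label{prop:calendar}
Up to reflection and a shift by $q$ days, the couriers use only $H_0$ in
even rounds and only $H_1$ in odd rounds.
\end{proposition}
\begin{proof}
Write $B_y$ for $B_{1,y}$, and let $\gamma$ be a cell in the sector of
chain $1$. The \emph{owners} of $\gamma$ are the blocks and the individual
shutters that are due in $\gamma$. There are exactly $w$ of them, by
Proposition~\ref{prop:load}(i). Take two jobs that are due in $\gamma$ and
belong to different owners. By independence they are due on a common day,
and since they are rigid, their hours differ. Hence each owner uses
exactly one hour in $\gamma$, and these hours exhaust $[w]$. A block with
two cells uses the same hour in both, because its job of odd period is due
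in both. Let $\pi(y)$ be the hour of $B_y$.

On a day of $\gamma$, the owners leave free only the hours $\pi(y)$ for
which the gap of $B_y$ contains that day. By
Proposition~\ref{prop:tester}, the tester $f_{1,y}$ therefore moves both
from $\pi(y)$ to $\pi(y+1)$ and from $\pi(y+1)$ to $\pi(y)$. Hence
$|\pi(y+1)-\pi(y)|\le1$. Blocks with a common cell have different hours.
This applies to $B_y$ and $B_{y+1}$, since one of $y$, $y+1$ lies outside
$H$. It also applies to $B_y$ and $B_{y+2}$, since their gaps have the
same parity. So $\pi$ moves by steps of $\pm1$ and never turns back, which
means that $\pi(y)=y$ for all $y$ or $\pi(y)=w+1-y$ for all $y$. By
reflection we may assume the former. Shifting by $q$ days if necessary, we
may also assume that the gap of $B_y$ has the parity of $y$.

In the even cell the blocks now own exactly the hours outside $H_1$. So
the shutters occupy $H_1$ on all even days, and likewise $H_0$ on all odd
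days. A wall has odd period, so it shares a day with every shutter and
cannot have its hour in $H$. All $w-2n$ walls are due in every round, so
they fill $[w]\setminus H$.
\end{proof}

A \emph{trip} is the move of a courier from an even round to its next due
round, which is odd.

\begin{proposition}\label{prop:links}
Every trip follows the link of its courier, and each link has exactly one
courier due in each round.
\end{proposition}
\begin{proof}
On average $n$ couriers are due per round, and only $n$ hours are open to
them. So they fill $H_0$ in every even round and $H_1$ in every odd round.
Let the schedule have a period of $2N$ rounds, where $N$ is divisible by
all the numbers $2g+1$. The couriers of each link make $N$ trips per
period in total. Each appearance of a courier is an end of exactly one
trip, and each dock has as many hours as links. Hence the spans of all
trips in a period add up to $N$ times the sum of the spans of the links.
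By (L2), no trip has a larger span than its link. So each trip has exactly
the span of its link, and this span determines both docks.

The second claim is trivial for lag $0$. A link of lag $g>0$ ends at the
dock of a clause $C$ whose other $|C|-1$ links have lag $0$. Exactly one
of its couriers is therefore due in each odd round. Every class modulo
$2g+1$ contains odd rounds, so the same holds in every round.
\end{proof}

In round $2j+1$, one of the two control couriers in each variable dock
takes level $h$. Define $\nu_j$ by making its literal false. Suppose that
$\ell$ is false under $\nu_j$. By (L1), its control courier had level
$d_\ell$ in round $2j$, so the other couriers in that dock had the levels
$0,\dots,d_\ell-1$. By (L1) again, the one of rank $r$ had level at least
$r-1$, and hence exactly $r-1$. Each of them must then end its trip at
level $0$.

Now consider a clause $C$ in round $2j+1$. Some courier takes level $1$ of
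its dock. If this courier belongs to the term $(\ell,g)$, it left the dock
of $\ell$ in round $2(j-g)$, so $\ell$ is true under $\nu_{j-g}$. The
periodic sequence $(\nu_j)$ thus satisfies $\varphi$. This completes the
proof of Proposition~\ref{prop:iff}.

\medskip
It remains to bound the size of $G$. The numbers $w$, $q$ and $T$ are
polynomial in $m+h$. We need $(q-1)w$ primes above $q$, and a lag $g$
excludes at most $\log_2(2g+1)$ candidates. So the primes are polynomial
in the length of $\varphi$, even with binary lags. Hence the jobs other
than couriers are polynomial in number and have polynomial periods, and
they can be listed in polynomial time. The couriers come in $n$ batches of
$2g+1$ identical jobs. If all lags are at most $1$, we can thus write $G$
in unary in polynomial time. If the lags are binary, we can write $G$ in
the compact encoding in polynomial time. Together with the upper bounds of
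Sect.~\ref{sec:scenario}, this proves our main result.

\begin{theorem}\label{thm:main}
The \textsc{cr-uav} Problem with a single UAV and unit flight times, that
is, pinwheel scheduling, is $\PS$-complete in the unary encoding and
$\ES$-complete in the compact encoding.
\end{theorem}

\section{Extensions}

\subsection{Targets in the Plane}

Ho and Ouaknine report a claim in~\cite{Fargeas} that the planar case with
discretised distances is $\NP$-complete. The next result shows that this
case is not in $\NP$ unless $\NP=\PS$. The hardness proof works for any
symmetric flight times that differ from the Euclidean distances by less
than $1$, so the rounding convention is immaterial.

\begin{corollary}
The single-UAV \textsc{cr-uav} Problem is $\PS$-complete when the targets
are points of $\Z^2$, flight times are Euclidean distances rounded up, and
all numbers are in unary. This holds even if all targets but one are
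collinear.
\end{corollary}
\begin{proof}
Given a unit instance with deadlines $d_1,\dots,d_k$, let
$R=49k^2+3\max_id_i$. Put a \emph{hub} of relative deadline $2R+3$ at the
origin, and put target $i$ at $(R,7i)$ with relative deadline $(2R+3)d_i$.
The distance from the hub to a target lies in $(R,R+\frac12]$. So flights
to and from the hub take between $R-1$ and $R+\frac32$, and all other
flights take more than $6$.

Inserting the hub between consecutive visits turns a solution of the unit
instance into a planar solution. Conversely, an excursion from the hub to
two or more targets takes more than $2R+4$, so a periodic planar solution
visits the hub at every second step. Delete these visits. If two
consecutive visits to target $i$ were now more than $d_i$ steps apart,
they would originally have been separated by time more than
$(d_i+1)(2R-2)>(2R+3)d_i$, which is impossible.
\end{proof}

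\subsection{Densities}

A unit instance of density at most $5/6$ always has a
solution~\cite{Kawamura}, and the problem at density exactly $1$ is in
$\NP$~\cite{Holte}.

\begin{corollary}\label{cor:density}
Fix $0.88\le\rho_1<\rho_2\le1$. The problem for unary unit instances of
density in $(\rho_1,\rho_2)$ is $\PS$-complete.
\end{corollary}
\begin{proof}
We use a standard doubling step: replace every deadline $d$ by $2d+1$, and
add a target of deadline $2$. This does not change the answer. In one
direction, interleave the new target with a solution. In the other, old
targets never occupy adjacent slots, so deleting the new target turns a
distance of at most $2d+1$ into one of at most $d$.

Apply this step $r$ times to $G$, whose density is at most $1$. The old
targets then contribute at most $2^{-r}$ to the density. The new ones have
deadlines $3\cdot2^j-1$ for $0\le j<r$, but recur every $2^{j+1}$ slots in
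the interleaved solution. We may therefore give them any integer deadlines
$a_j\in[2^{j+1},\,3\cdot2^j-1]$ without changing the answer.

The infinite sums $\sum_{j\ge0}1/a_j$ have maximum $1$ and minimum
$\sum_j1/(3\cdot2^j-1)<0.88$. A greedy choice attains every value in
between. Indeed, $a_0=2$ is forced, and for $j\ge1$ neighbouring values of
$1/a_j$ differ by at most $2^{-j}/10$, while the extreme values of
$\sum_{k>j}1/a_k$ differ by at least
$\sum_{k>j}(\frac12-\frac4{11})2^{-k}>2^{-j}/10$. Fix a sequence with sum
$(\rho_1+\rho_2)/2$, and fix $r$ with $2^{-r}<(\rho_2-\rho_1)/2$. The
density of the resulting instance is within $2^{-r}$ of this sum.
\end{proof}

\subsection{Covering}

In \emph{pinwheel covering}~\cite{KS} we are given agents $v$ with
positive integers $d_v$. We must give every slot to some agent, so that
any two slots of $v$ are at least $d_v$ apart.

\begin{theorem}\label{thm:cover}
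Pinwheel covering is $\PS$-complete in the unary encoding and
$\ES$-complete in the compact encoding.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:cover}.
\end{proof}

\section{Conclusion}

The \textsc{cr-uav} Problem has its full $\PS$ complexity already with one
UAV, unit flight times and polynomially bounded deadlines. The following
questions are not settled here.

\begin{enumerate}
\item What is the complexity of unit instances of density between $5/6$
and $0.88$? We have no reason to think that the constant in
Corollary~\ref{cor:density} is optimal.

\item Theorem~\ref{thm:main} shows that it is $\PS$-hard to distinguish
solvable instances from those that stay unsolvable when all deadlines are
stretched by a factor $1+\varepsilon$, for an inverse-polynomial
$\varepsilon$. For unit instances and constant $\varepsilon$ there is a
polynomial-time algorithm~\cite{KM}. Is the problem $\PS$-hard for some
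constant $\varepsilon$ with general flight times?

\item A unit instance can be drawn on a star with one leaf per target,
whereas on a line it is optimal to sweep back and forth. What happens when
the targets lie on three rays from a common point?
\end{enumerate}

\begin{thebibliography}{10}

\bibitem{Fotakis}
Fotakis, D., Kanellopoulos, S., Mitropoulos, G., Pagourtzis, A.,
Papadimitriou, C., Pergaminelis, C., Tolias, T.: Pinwheel scheduling is
PSPACE-complete. arXiv:2611.34869 (2026)

\bibitem{HO}
Ho, H.-M., Ouaknine, J.: The cyclic-routing UAV problem is
PSPACE-complete. In: FoSSaCS 2015. arXiv:1411.2874

\bibitem{Holte}
Holte, R., Mok, A., Rosier, L., Tulchinsky, I., Varvel, D.: The pinwheel:
a real-time scheduling problem. In: HICSS 1989, vol.~2, pp.~693--702

\bibitem{Kawamura}
Kawamura, A.: Proof of the density threshold conjecture for pinwheel
scheduling. In: STOC 2024. arXiv:2606.27104

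\bibitem{KS}
Kawamura, A., Soejima, M.: Simple strategies versus optimal schedules in
multi-agent patrolling. Theoretical Computer Science 839 (2020)

\bibitem{KM}
Kleinberg, R., Mishra, A.: NP-hardness and a PTAS for the pinwheel
problem. arXiv:2604.13974 (2026)

\bibitem{KLS}
Kobayashi, Y., Lin, B., Swernofsky, J.: Dense pinwheel packing is strongly
NP-complete. arXiv:2609.20075 (2026)

\bibitem{Fargeas}
Las Fargeas, J., Hyun, B., Kabamba, P., Girard, A.: Persistent visitation
under revisit constraints. In: ICUAS 2013

\bibitem{Marathe}
Marathe, M.V., Hunt III, H.B., Rosenkrantz, D.J., Stearns, R.E.: Theory of
periodically specified problems: complexity and approximability. In: IEEE
Conference on Computational Complexity 1998

\bibitem{Orlin}
Orlin, J.B.: The complexity of dynamic languages and dynamic optimization
problems. In: STOC 1981

\end{thebibliography}

\appendix

\section{\textsc{periodic sat} with Binary Lags}\label{app:wide}

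\begin{proposition}
\textsc{periodic sat} with lags written in binary is $\ES$-hard.
\end{proposition}
\begin{proof}
Take a deterministic one-tape machine that decides a language in $\ES$,
and an input. Choose $N=2^k$, with $k$ polynomial in the input length, so
that the run stays within $N$ tape cells and halts in fewer than $2^N$
steps. Let a halting configuration repeat forever. The assignment at
position $j\in\Z$ encodes the following data.
\begin{itemize}
\item A $k$-bit column number, which increases by $1$ modulo $N$ from each
position to the next. This cuts $\Z$ into rows of length $N$.
\item Bits $u_j$ and $v_j$. In column $0$ we require $v_j=u_j$ and
$u_j=\neg u_{j-N}$. Elsewhere we require $v_j=v_{j-1}\wedge u_j$ and
$u_j=u_{j-N}\oplus v_{j-N-1}$. The bits $u$ of a row thus form a counter
that increases by $1$ modulo $2^N$ from each row to the next.
\item A flag, equal to $v_{j-1}$ in column $0$ and to the previous flag
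elsewhere. It is set exactly in the rows whose counter is zero.
\item A tape symbol, possibly marked with a state other than the rejecting
one. In a flagged row it is the symbol of the initial configuration in
that column. In any other row it is obtained by the transition rule from
the symbols at lags $N+1$, $N$ and $N-1$, with blanks assumed beyond the
ends of a row.
\end{itemize}
Each condition is checked by a circuit of polynomial size, and so can be
written as clauses with auxiliary variables. In a satisfying sequence, the
$2^N$ rows starting at a flagged row spell out the run, so the machine
accepts. Conversely, repeating an accepting run gives a periodic
satisfying sequence.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}\label{app:cover}

Record for each agent how long it must still wait. A covering is an
infinite path in the finite graph of these records. This gives the upper
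bounds, and shows that we may restrict attention to periodic coverings.

For hardness, use the same instance $D$ and the same $T$. Take $T-w$ frame
agents with $d_v=T$, and one agent with $d_v=Tb_i-\delta_i$ for each job
$i$. We proved above that $D$ has a schedule iff $\varphi$ is satisfiable,
so it suffices to show that a covering exists iff $D$ has a schedule.

Given a schedule, let hour $y$ of day $t$ be the slot $Tt-y$, and give
each remaining residue modulo $T$ to one frame agent. Consecutive slots of
agent $i$ are at least $Tb_i-\delta_i$ apart, and every slot is covered
because $D$ is saturated.

Conversely, take a covering of period $NT$, and define $S$, $\kappa$ and
$n_i$ as in the proof of Proposition~\ref{prop:days}. This time
$\kappa\ge w$. So $S$ has $Nw+\Delta$ elements per period for some
$\Delta\ge0$, and again at most $T\Delta$ slots per period have
$\kappa(s)\ne w$. If $n_i>0$, the sequence $\xi_j=jTb_i-s_j$ satisfies
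$\xi_{j+1}\le\xi_j+\delta_i$. The proof of (\ref{eq:run}) applies to it
unchanged, and its rise over $k$ periods is $kT(n_ib_i-N)$. Hence
\[
n_i\le\frac N{b_i}+\Delta\,\frac{w\delta_i}{b_i}\,,
\]
which also holds if $n_i=0$. Summing gives $\Delta\le\theta\Delta$, so
$\Delta=0$ and $n_i=N/b_i$ for all $i$.

Divide $S$ into days as before. After a slot of agent $i$ on day $t$, its
next slot is at least $T(t+b_i)-w>T(t+b_i-1)+z_w$. It therefore comes at
least $b_i$ days later, and since $n_i=N/b_i$, exactly $b_i$ days later.
Its position within the day falls by at most $\delta_i$. Numbering the $w$
slots of each day backwards thus gives a schedule of $D$.\qed

\end{document}
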